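\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\pick}[1]{\boxed{#1}}
\newcommand{\extra}[1]{\underline{\mathbf{#1}}}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\title{A short proof that group-based latin squares have near transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A near transversal of a latin square of order $n$ consists of $n-1$ cells with distinct rows, distinct columns, and distinct symbols. Goddyn and Halasz proved that the Cayley table of every finite group has one. We give a simpler proof. The groups not covered by the Hall--Paige theorem are handled by two short, explicit constructions, which replace the harmonious orderings and the analysis of latin square graphs in the original argument.
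\end{abstract}

\section{Introduction and main theorems}

An $n\times n$ array on $n$ symbols is a \defn{latin square} of order $n$ if no symbol is repeated in any row or column. A set of cells is a \defn{partial transversal} if no two of them share a row, a column, or a symbol. It is a \defn{transversal} if it has $n$ cells, and a \defn{near transversal} if it has $n-1$. Transversals need not exist, but the following conjecture, associated with Brualdi, Ryser, and Stein, predicts that we never lose more than one cell.

\begin{conjecture}\label{brs}
For all $n$, each latin square of order $n$ has a near transversal.
\end{conjecture}

Montgomery \cite{Montgomery} proved Conjecture \ref{brs} for sufficiently large $n$. We are concerned with a special case that is known for every $n$. For a finite group $G$, the \defn{Cayley table} $L(G)$ has the symbol $xy$ in the cell $(x,y)\in G\times G$. A latin square is \defn{group-based} if it becomes a Cayley table after relabelling.

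\begin{theorem}[Goddyn and Halasz \cite{GH}]\label{main}
If $G$ is a finite group, then $L(G)$ has a near transversal.
\end{theorem}

Partial transversals are preserved by relabelling and by interchanging the roles of rows, columns, and symbols. So the conclusion passes to all group-based latin squares and their main classes.

For abelian groups, Theorem \ref{main} goes back to Hall \cite{Hall}. In general, the Hall--Paige theorem supplies a transversal unless the Sylow 2-subgroups of $G$ are nontrivial and cyclic, and the problem is to treat these remaining groups. Goddyn and Halasz start from the harmonious orderings of Beals, Gallian, Headley, and Jungreis \cite{Beals}. They then show that a certain set of $2n$ cells induces a M\"obius ladder and a family of prisms in the latin square graph, and take an independent set there. M\"uyesser and Pokrovskiy \cite{MP} gave a second proof, for sufficiently large groups, from their random Hall--Paige theorem. They also remarked that no easy deduction from the ordinary Hall--Paige theorem was apparent.

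We use the Hall--Paige theorem exactly as \cite{GH} does, to set aside the groups that have transversals. For the others, we grow a near transversal outward from a Sylow 2-subgroup, first to its centralizer and then to the whole group. There is one lemma for each step.

\begin{lemma}\label{odd}
Let $N$ be a normal subgroup of a finite group $G$, with $G/N$ cyclic of odd order. If $L(N)$ has a near transversal, then so does $L(G)$.
\end{lemma}

\begin{lemma}\label{outside}
Let $G$ be a finite group with a nontrivial cyclic Sylow 2-subgroup $K$, and let $C$ be the centralizer of $K$ in $G$. Then $L(G)$ has a partial transversal whose sets of rows, columns, and symbols are all equal to $G\setminus C$.
\end{lemma}

We quote two results. The second is already part of the classification of finite simple groups, on which the proof of the first depends.

\begin{theorem}[Hall--Paige theorem \cite{HP,Wilcox,Evans,Bray}]\label{hp}
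If the Sylow 2-subgroups of a finite group $G$ are trivial or non-cyclic, then $L(G)$ has a transversal.
\end{theorem}

\begin{theorem}[Feit and Thompson \cite{FT}]\label{ft}
Every finite group of odd order is solvable.
\end{theorem}

The two lemmas are proved from first principles in Section \ref{proofs}, and Section \ref{remarks} comments on the scope of the argument. First we deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Deleting a cell from a transversal leaves a near transversal. So by Theorem \ref{hp} we may assume that $G$ has a cyclic Sylow 2-subgroup $K=\langle b\rangle$ of order $k\geq 2$. The cells
\[
(b^d,b^d)\quad (0\le d<k/2)
\qquad\text{and}\qquad
(b^d,b^{d+1})\quad (k/2\le d\le k-2)
\]
form the familiar near transversal of $L(K)$: the rows and columns are distinct, and the two families carry distinct even and distinct odd powers of $b$, respectively.

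Let $C$ be the centralizer of $K$. Then $K$ is normal in $C$ and has odd index. By Theorem \ref{ft} there is a chain
\[
K=N_0\triangleleft N_1\triangleleft\cdots\triangleleft N_r=C
\]
whose factors are cyclic of odd order. Applying Lemma \ref{odd} along this chain gives a near transversal of $L(C)$. Its rows, columns, and symbols all lie in $C$, so adding the cells of Lemma \ref{outside} gives a partial transversal of size $(|C|-1)+|G\setminus C|=|G|-1$.
\end{proof}

\section{Proofs of Lemmas \ref{odd} and \ref{outside}}\label{proofs}

We write $e$ for the identity element and $[k]$ for $\{0,1,\ldots,k-1\}$. Figure \ref{examples} shows a small instance of each construction.

Hall and Paige \cite[Corollary 2]{HP} build transversals of $L(G)$ from translated transversals of $L(N)$. Doing the same with near transversals loses one cell in each coset. The point of our first proof is that the translates can be placed so as to recover all but one of these losses.

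\begin{proof}[Proof of Lemma \ref{odd}]
Let $T$ be a near transversal of $L(N)$. It misses one row $r$ and one column $c$. Replacing each cell $(x,y)$ by $(r^{-1}x,yc^{-1})$, we may assume that $r=c=e$. Let $s\in N$ be the symbol that $T$ now misses. For $u,v\in G$, the set
\[
T(u,v):=\{(ux,yv)\,:\,(x,y)\in T\}
\]
is a partial transversal of $L(G)$. It uses every row in $uN$ except $u$, every column in $Nv$ except $v$, and every symbol in $uNv$ except $usv$.

Let $p:=|G/N|$, let $gN$ generate $G/N$, and put
\[
u_i:=(sg)^i,\qquad v_i:=g^i .
\]
Both elements lie in $g^iN$. Consider the $p$ translates
\[
T(u_1,v_1),\ \ldots,\ T(u_{p-1},v_{p-1}),\ T(u_p,v_0).
\]
The $i$th has its rows and columns in $g^iN$ and its symbols in $g^{2i}N$. Since $p$ is odd, their union is a partial transversal, of size $|G|-p$. It misses the distinct rows $u_1,\ldots,u_p$, the distinct columns $v_0,\ldots,v_{p-1}$, and the distinct symbols $u_isv_i$ for $1\le i\le p-1$. But
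\[
u_{i+1}v_{i-1}=u_i\,sg\,g^{i-1}=u_isv_i ,
\]
so we may add the $p-1$ cells $(u_{i+1},v_{i-1})$ with $1\le i\le p-1$.
\end{proof}

\begin{figure}[t]
\[
\renewcommand{\arraystretch}{1.3}
\setlength{\arraycolsep}{4pt}
\begin{array}{c|cc|cc|cc}
+&1&4&2&5&0&3\\\hline
1&2&\pick{5}&3&0&1&4\\
4&5&2&0&3&4&1\\\hline
2&3&0&4&1&\extra{2}&5\\
5&0&3&1&\pick{4}&5&2\\\hline
0&\extra{1}&4&2&5&0&3\\
3&4&1&5&2&3&\pick{0}
\end{array}
\qquad
\begin{array}{c|cc|cccc}
\cdot&e&b&c&c^2&cb&c^2b\\\hline
e&\extra{e}&b&c&c^2&cb&c^2b\\
b&b&e&c^2b&cb&c^2&c\\\hline
c&c&cb&\pick{c^2}&e&c^2b&b\\
c^2&c^2&c^2b&e&c&b&\pick{cb}\\
cb&cb&c&b&\pick{c^2b}&e&c^2\\
c^2b&c^2b&c^2&cb&b&\pick{c}&e
\end{array}
\]
\caption{Left: Lemma \ref{odd} for $\mathbb{Z}_6$, with $N=\{0,3\}$, $T=\{(3,3)\}$, $s=3$, and $g=1$. The translates are boxed and the added cells are underlined. Right: Lemma \ref{outside} for $S_3$, with $C=\langle b\rangle$ and $E=\{c\}$. The boxed cells extend the underlined near transversal of $L(C)$.}\label{examples}
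\end{figure}

The second proof takes two ideas from \cite{GH}. One is to separate the fixed points of a conjugation from the other elements of odd order. The other is to use cells of the form $(b^if,fb^j)$, whose symbols are controlled by the map $f\mapsto f^2$. Goddyn and Halasz conjugate by the involution of $K$. We conjugate by a generator, so that the part left over is just the centralizer of $K$.

\begin{proof}[Proof of Lemma \ref{outside}]
Let $K=\langle b\rangle$ have order $k$. We first recall the classical proof that the elements of odd order in $G$ form a subgroup $H$ of index $k$. Left multiplication by $b$ permutes $G$ in an odd number of cycles of even length, so it is an odd permutation. The elements acting as even permutations therefore form a subgroup of index 2. This subgroup contains every element of odd order and has $\langle b^2\rangle$ as a Sylow 2-subgroup, so the assertion follows by induction, the case $k=1$ being trivial.

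Thus $H$ is normal, and every element of $G$ factors uniquely in $HK$ and uniquely in $KH$. With $F:=H\setminus C$, we have
\[
G\setminus C=FK=KF .
\]
Conjugation by $b$ permutes $F$ with no fixed point, and its cycle lengths are powers of 2, so all its cycles are even. Taking alternate elements of each cycle gives a set $E\subseteq F$ with
\begin{equation}\label{alternate}
bEb^{-1}=b^{-1}Eb=F\setminus E .
\end{equation}
In particular, $E$ is invariant under conjugation by $b^2$. Squaring permutes the odd-order group $H$ and commutes with conjugation by $b$. Hence it permutes $F$, and $\{f^2: f\in E\}$ also satisfies \eqref{alternate}.

\begin{claim}\label{forms}
As $(f,\delta,j)$ ranges over $E\times[2]\times[k]$, each of the expressions
\[
b^\delta fb^j,\qquad b^jfb^\delta,\qquad b^\delta f^2b^j
\]
runs through $G\setminus C$ exactly once.
\end{claim}

Indeed, $b^\delta fb^j=(b^\delta fb^{-\delta})\,b^{\delta+j}$. By \eqref{alternate} the bracket runs through $F$ once as $(f,\delta)$ varies, and for each $(f,\delta)$ the last factor runs through $K$ once. The same argument applies to $b^jfb^\delta=b^{j+\delta}(b^{-\delta}fb^\delta)$, and to the third expression with $\{f^2:f\in E\}$ in place of $E$.

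Now for each $(f,\delta,d)\in E\times[2]\times[k]$ take the cell
\begin{equation}\label{cells}
\bigl(b^\delta fb^d,\ b^{-d}fb^{2d+\epsilon}\bigr),
\qquad\text{where }
\epsilon:=\begin{cases}\delta&\text{if } d<k/2,\\ 1-\delta&\text{if } d\geq k/2.\end{cases}
\end{equation}
We check that the rows, the columns, and the symbols of these cells each have one of the forms in Claim \ref{forms}, with every choice of parameters occurring once.
\begin{itemize}
\item The row is $b^\delta fb^d$, which is the first form.
\item The column is $b^d\,(b^{-2d}fb^{2d})\,b^\epsilon$. For fixed $d$, the pair $(b^{-2d}fb^{2d},\epsilon)$ runs through $E\times[2]$ once, giving the second form.
\item The symbol is $b^\delta f^2b^{2d+\epsilon}$. For fixed $f$ and $\delta$, the exponent $2d+\epsilon$ runs once through the residues modulo $k$ of one parity while $d<k/2$, and once through those of the other parity while $d\geq k/2$. This gives the third form.
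\end{itemize}
So the cells \eqref{cells} use each element of $G\setminus C$ exactly once as a row, as a column, and as a symbol.
\end{proof}

\section{Concluding remarks}\label{remarks}

The cells \eqref{cells} match the rows and columns in a double coset $KfK$ with the symbols in $Kf^2K$. This resembles Wilcox's double coset criterion \cite{Wilcox}. That criterion needs a transversal in the subgroup, however, and $L(K)$ has none. The exponents in \eqref{cells} come instead from a latin square on $\mathbb{Z}_k$ that is invariant under adding 2 to all rows, columns, and symbols. Squares with cyclic symmetries of this kind are well known (see \cite{Wanless}).

Like the proof in \cite{GH}, ours depends on the classification of finite simple groups through Theorem \ref{hp}. For solvable groups that theorem was already proved in \cite{HP}. We do not know a proof of Theorem \ref{main} that avoids the classification and covers groups of every order. Since Lemma \ref{odd} makes no assumption about Sylow subgroups, such a proof would only have to treat groups with no quotient of odd prime order.

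\end{document}
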